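\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\title[Weak Hellinger below the critical exponent]{A weak Hellinger inequality below the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The weak Hellinger inequality for the binary symmetric channel is shown to remain true when the expectation in it is replaced by an $L^r$ quasinorm with an absolute exponent $r<1$. The best exponent at correlation $\rho$ is asymptotic to $4/\log_2\frac1{1-\rho}$ as $\rho\to1$. For balanced functions $r=2/5$ is admissible at every correlation, and $r=1/7$ is not. These results are special to one-bit statistics: for the full output, and already for statistics with three values, every $r<1$ fails. The main tools are Chebyshev polynomials in the noise operator and a one-sided isoperimetric estimate.
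\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ be a uniformly random point of $\{-1,1\}^n$, let $\rho\in[-1,1]$, and form $Y$ by reversing the coordinates of $X$ independently, each with probability $\frac{1-\rho}2$. Put $h(x)=\sqrt{1-x^2}$. Anantharam, Bogdanov, Chakrabarti, Jayram, and Nair \cite{ABCNJ17} conjectured that every $f:\{-1,1\}^n\to\{-1,1\}$ satisfies
\begin{equation}\label{eq:full}
h(\E f(X))-\E\,h(\E[f(X)\mid Y])\le 1-h(\rho).
\end{equation}
This Hellinger conjecture implies the Courtade--Kumar conjecture \cite{CK14}, which has now been proved in \cite{CGJLMNW26,KT26,MB26}, among other places.

Durcik, Fraccaroli, and Roos \cite{DFR26} established the weak form of \eqref{eq:full}, where only one bit $g(Y)$ of the output is observed. The inequality \eqref{eq:full} itself was proved with computer assistance in \cite{OAI26}, and by a spectral argument for antipodal $f$ in \cite{Ky26}. For balanced $f$, Chen, Watanabe, and Yu \cite{CWY26} and Javanmard, Mirrokni, and Woodruff \cite{JMW26} obtained the stronger inequality with $\sqrt{1+h}$ in place of $h$. All of these results concern functions with a square root singularity at $\pm1$.

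In this note we go below the square root. For a random variable $Z\ge0$ write $\|Z\|_r=(\E Z^r)^{1/r}$ if $r>0$, and $\|Z\|_0=\exp\E\log Z$. We study the inequality
\begin{equation}\label{eq:main}
h(\E f(X))-\big\|h(\E[f(X)\mid g(Y)])\big\|_r\le 1-h(\rho).
\end{equation}
It gets stronger as $r$ decreases, and it is an equality for every $r$ when $f=g$ is a dictator function. The case $r=1$ is the main theorem of \cite{DFR26}.

\begin{theorem}\label{thm:main}
There is an absolute constant $r_0<1$ such that \eqref{eq:main} holds for all $r\ge r_0$, $n\ge1$, $\rho\in[-1,1]$, and $f,g:\{-1,1\}^n\to\{-1,1\}$.
\end{theorem}

At low noise we can locate the optimal exponent. Let $r(\rho)$ be the infimum of those $r>0$ for which \eqref{eq:main} holds for all $n$ and all Boolean $f,g$.

\begin{theorem}[Low noise]\label{thm:low}
For all $\rho<1$ sufficiently close to $1$,
\[
\Big|\frac1{r(\rho)}-\frac14\log_2\frac1{1-\rho}\Big|\le\log_2\log\frac1{1-\rho}.
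\]
In particular, every fixed $r>0$ is admissible when the noise is small enough.
\end{theorem}

For balanced functions we obtain an explicit exponent at all noise levels.

\begin{theorem}[Balanced functions]\label{thm:balanced}
For all $n\ge1$, $\rho\in[-1,1]$, and Boolean $f,g$ with $\E f(X)=0$, inequality \eqref{eq:main} holds with $r=\frac25$. That is,
\[
\E\big(1-\E[f(X)\mid g(Y)]^2\big)^{1/5}\ge(1-\rho^2)^{1/5}.
\]
The corresponding statement with $r=\frac17$ is false.
\end{theorem}

For $r=1$, Jensen's inequality derives \eqref{eq:main} from \eqref{eq:full}. No such route is available for the theorems above, because the exponent $r=1$ is critical as soon as more than one bit is observed.

\begin{proposition}\label{prop:three}
Let $0<r<1$ and let $\rho<1$ be sufficiently close to $1$. Then \eqref{eq:main} fails for some balanced Boolean $f$ and some $g$ with three values. Hence it also fails with $Y$ in place of $g(Y)$.
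\end{proposition}

We do not determine the best exponent valid for all $\rho$ at once. For balanced $f$ it lies between $\frac17$ and $\frac25$. For general $f$ our constant $r_0$ comes from a compactness argument, and we give no numerical value for it.

The proofs rest on two lower bounds for the smaller of the two error probabilities of the pair $(f(X),g(Y))$, which are given in \S\ref{sec:sets}. The negative statements are proved in \S\ref{sec:examples}, and the positive parts of Theorems \ref{thm:balanced} and \ref{thm:low} in \S\ref{sec:balanced} and \S\ref{sec:low}. These sections need no computer assistance. Theorem \ref{thm:main} is proved in \S\ref{sec:reduction}, where we also use the three-point inequality of \cite{DFR26} and its equality cases.

\section{Two inequalities for a pair of sets}\label{sec:sets}

Write $\bar x=1-x$. Inner products refer to the uniform probability measure, and $T_\sigma$ is the noise operator, which multiplies the Fourier--Walsh coefficient $\hat u(S)$ by $\sigma^{|S|}$. We decompose $u=\E_iu+x_i\partial_iu$, where $\E_iu$ and $\partial_iu$ do not depend on $x_i$, and set $\mathcal E(u,v)=\sum_i\langle\partial_iu,\partial_iv\rangle$. Let
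\[
m=\E f,\qquad t=\E g,\qquad M=\E[f(X)\mid g(Y)],\qquad H_r=h(m)-\|h(M)\|_r .
\]

\subsection{Normalization}
It is enough to consider $r\le1$. Inequality \eqref{eq:main} is trivial if $\rho\in\{-1,0,1\}$ or if $f$ or $g$ is constant, so we exclude these cases. Replacing $g(y)$ by $\pm g(\pm y)$, we may assume that $\rho>0$ and that the correlation coefficient $\kappa$ of $f(X)$ and $g(Y)$ is nonnegative. Since $g$ has two values,
\begin{equation}\label{eq:M}
M=m+\kappa\,h(m)\,\frac{g(Y)-t}{h(t)}.
\end{equation}
The function $h^r$ is concave. Thus for fixed $m,t$ the quantity $\E h(M)^r$ is concave in $\kappa$ and maximal at $\kappa=0$, so $H_r$ is nondecreasing in $\kappa\ge0$.

Next we sort, as in \cite{CK14,ABCNJ17}. We have
\[
\langle f,T_\rho g\rangle=\langle\E_if,T_\rho\E_ig\rangle+\rho\langle\partial_if,T_\rho\partial_ig\rangle .
\]
Replacing $\partial_if$ and $\partial_ig$ by their absolute values therefore preserves $m,t$ and does not decrease $\kappa$. This operation replaces the two sections of each function by their minimum and maximum. It thus keeps the functions Boolean and preserves monotonicity in the other coordinates. After $n$ such steps $f$ and $g$ are increasing. Passing to $-f(-x)$ and $-g(-y)$ if necessary, we also get $m\le t$. Except in \S\ref{sec:examples}, all of these normalizations are in force from now on.

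Let $A=\{f=1\}$ and $B=\{g=-1\}$ have measures $a$ and $b$, so that $a+b\le1$. For $\sigma\in[0,1]$ define
\begin{equation}\label{eq:phi}
\phi(\sigma)=\langle\one_A,T_\sigma\one_B\rangle=\tfrac14\big(1+m-t-\langle f,T_\sigma g\rangle\big).
\end{equation}
Then $\phi\ge0$ and $\phi(0)=ab$. Also, $\phi$ is nonincreasing, because $-4\phi'(\sigma)=\sum_i\langle\partial_if,T_\sigma\partial_ig\rangle\ge0$. Introduce the coordinates
\begin{equation}\label{eq:coord}
w=\frac{\phi(\rho)}{ab},\qquad z=\sqrt{\frac{\bar a\bar b}{ab}},\qquad
\omega=\frac w{1-\rho},\qquad \xi=\frac{\rho(z-1)}{1-\rho}.
\end{equation}
Here $0<w\le1\le z$, and a pair of equal dictators has $(\xi,\omega)=(0,1)$. Computing the conditional probabilities of $X\in A$ gives
\begin{equation}\label{eq:values}
\frac{h(M)^2}{h(m)^2}=
\begin{cases}
w\,(1+\bar w\,a/\bar a)&\text{if }Y\in B,\\
(1-\bar wz^{-2})(1+\bar w\,b/\bar b)&\text{if }Y\notin B.
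\end{cases}
\end{equation}

\subsection{A family of linear inequalities}
Let $P_N$ be the shifted Chebyshev polynomials, given by $P_0=1$, $P_1=2y-1$, and $P_{N+1}=(4y-2)P_N-P_{N-1}$. Writing $P_N(y)=\sum_{j=0}^Np_jy^j$, put
\[
W_N=\max_{0\le k\le N}\ \sum_{j=k}^Np_j .
\]
The first nine values are listed in Table \ref{tab:knots}.

\begin{proposition}\label{prop:cheb}
For every $N\ge1$ we have $\xi+W_N\,\omega\ge2N$.
\end{proposition}

The case $N=1$ is essentially the bound used by Pichler, Piantanida, and Matz \cite{PPM18}. Testing a pair of sets against Chebyshev polynomials of an operator is a classical idea in spectral graph theory, see \cite{CGY96}.

\begin{proof}
Write $\phi(\sigma)=\sum_kc_k\sigma^k$. Then $c_0=ab$, and Parseval's identity and the Cauchy--Schwarz inequality give $\sum_{k\ge1}|c_k|\le\sqrt{a\bar ab\bar b}=abz$. Let $q=\rho^{1/N}$ and $u_j=q^{-j}\phi(q^j)$. Since $|P_N|\le1$ on $[0,1]$,
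\[
\sum_{j=0}^Np_ju_j=\sum_{k\ge0}c_kP_N(q^{k-1})\ge ab\,\big(P_N(1/q)-z\big).
\]
On the other hand, $0\le u_0\le\dots\le u_N=abw/\rho$. Summation by parts, with $u_{-1}=0$, gives
\[
\sum_{j=0}^Np_ju_j=\sum_{k=0}^N(u_k-u_{k-1})\sum_{j=k}^Np_j\le W_N\,abw/\rho .
\]
Hence $P_N(1/q)\le z+W_Nw/\rho$.

The $N-1$ zeros $y_j$ of $P_N'$ lie in $(0,1)$, and $P_N(1)=1$, $P_N'(1)=2N^2$. For $y\ge1$ it follows that
\[
P_N'(y)=2N^2\prod_j\frac{y-y_j}{1-y_j}\ge2N^2y^{N-1}.
\]
Integrating, $P_N(1/q)\ge1+2N(1-\rho)/\rho$. The two bounds for $P_N(1/q)$ together give the claim.
\end{proof}

\subsection{A one-sided isoperimetric inequality}
The next estimate is useful when $\rho$ is close to $1$. It shows that $\omega$ cannot drop much below $1$ until $f$ and $g$ differ on a set of measure about $\sqrt{1-\rho}$. Let $\mu_+$ and $\mu_-$ be the measures of $E_+=\{f>g\}$ and $E_-=\{f<g\}$.

\begin{proposition}\label{prop:iso}
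Omitting any term with $\mu_\pm=0$, we have
\[
\sqrt{2\phi(\rho)}\ge\big(\langle f,T_\rho f\rangle-m^2\big)\sqrt{\tfrac12\log\tfrac1\rho}-\pi\sum_\pm\mu_\pm\sqrt{\log\tfrac1{\mu_\pm}}.
\]
\end{proposition}

\begin{proof}
We first recall a standard gradient bound, see \cite{IVHV20}. Let $|u|\le1$ and $0<\sigma<1$, fix $x$, and let $V$ have independent $\pm1$ coordinates with means $\sigma x_i$. The variables $(V_i-\sigma x_i)/h(\sigma)$ are orthonormal, and their inner products with $u(V)$ are $\sigma^{-1}h(\sigma)\,\partial_iT_\sigma u(x)$. By Bessel's inequality,
\begin{equation}\label{eq:grad}
\sum_i\big(\partial_iT_\sigma u(x)\big)^2\le\frac{\sigma^2}{1-\sigma^2}.
\end{equation}

Let $\tau_0=\frac12\log\frac1\rho$. For $0<\tau\le\tau_0$ let $F,G,U_\pm$ be the images of $f,g,\one_{E_\pm}$ under $T_{e^{-\tau}}$, so that $F-G=2(U_+-U_-)$. Define
\[
\psi_i=\int_0^1\partial_iT_\sigma F\,\frac{\mathrm d\sigma}\sigma .
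\]
This function is nonnegative and does not depend on $x_i$. We have
\[
\sum_i\langle\psi_i,\partial_iF\rangle=\Var F,\qquad
\sum_i\E\psi_i^2=\sum_{S\neq\emptyset}\frac{\hat F(S)^2}{|S|}\le1,\qquad
\sum_i\psi_i^2\le\frac{\pi^2}4 .
\]
The first two relations follow from the Fourier expansion. The third holds pointwise, by \eqref{eq:grad} and Minkowski's inequality.

Since $\partial_iF$ and $\partial_iG$ are nonnegative, $\partial_iF\le\sqrt{\partial_iF\,\partial_iG}+|\partial_i(F-G)|$. Therefore
\[
\Var F\le\sqrt{\mathcal E(F,G)}+2\sum_\pm\sum_i\E\,\psi_i|\partial_iU_\pm| .
\]
Let $U=U_\pm$ with $\mu=\mu_\pm>0$. The logarithmic mean is at most the arithmetic mean, so $(\partial_iU)^2\le(\E_iU)\,\partial_iU\,\partial_i\log U$. Moreover,
\[
\sum_i\E[\psi_i^2\,\E_iU]=\sum_i\E[\psi_i^2U]\le\pi^2\mu/4 .
\]
Using the Cauchy--Schwarz inequality and $\tau\le\tau_0$, we arrive at
\begin{equation}\label{eq:fixedtime}
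\langle f,T_\rho f\rangle-m^2\le\Var F\le\sqrt{\mathcal E(F,G)}+\pi\sum_\pm\sqrt{\mu_\pm\,\mathcal E(U_\pm,\log U_\pm)} .
\end{equation}
Now $\frac{\mathrm d}{\mathrm d\tau}\langle F,G\rangle=-2\mathcal E(F,G)$ and $\frac{\mathrm d}{\mathrm d\tau}\E[U\log U]=-\mathcal E(U,\log U)$. By \eqref{eq:phi} and Jensen's inequality,
\[
\int_0^{\tau_0}\mathcal E(F,G)\,\mathrm d\tau=2\phi(\rho)-2\phi(1)\le2\phi(\rho),\qquad
\int_0^{\tau_0}\mathcal E(U,\log U)\,\mathrm d\tau\le\mu\log\frac1\mu .
\]
Taking norms in $L^2((0,\tau_0),\mathrm d\tau)$ in \eqref{eq:fixedtime} completes the proof.
\end{proof}

\section{Threshold functions}\label{sec:examples}

Fix $0<\rho<1$ and $K>0$, and put
\[
\theta=\frac{Kh(\rho)}\rho,\qquad \nu=\frac\theta{\sqrt{2\pi}}+\frac{\arccos\rho}{2\pi}.
\]
For odd $n$ let $f$ be the majority function, and let $g(y)=1$ exactly when $\sum_iy_i>\theta\sqrt n$. As $n\to\infty$, the normalized coordinate sums of $X$ and $Y$ converge in law to standard Gaussians $Z_1,Z_2$ with correlation $\rho$. These satisfy
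\[
\Prob(Z_1<0\mid Z_2>\theta)\le\tfrac12e^{-K^2/2},\qquad
\Prob(Z_1>0,\ Z_2\le\theta)\le\nu,
\]
and $\frac12\le\Prob(Z_2\le\theta)\le\frac12+\nu$. Since $h(2p-1)^2\le4\min(p,\bar p)$, we obtain
\begin{equation}\label{eq:gauss}
\lim_{n\to\infty}\E h(M)^r\le\tfrac12\big(2e^{-K^2/2}\big)^{r/2}+\big(\tfrac12+\nu\big)(8\nu)^{r/2}.
\end{equation}
As $f$ is balanced, \eqref{eq:main} fails for large $n$ whenever the right-hand side is less than $h(\rho)^r$.

Take $r=\frac17$, $h(\rho)=\frac1{100}$, and $K=11$. Then $\nu<0.0455$, and the right-hand side of \eqref{eq:gauss} is less than $0.007+0.508$, whereas $h(\rho)^r>0.517$. This proves the last assertion of Theorem \ref{thm:balanced}.

Next let $\eps=1-\rho\to0$ and $\Lambda=\log(1/\eps)$. Take $K=\Lambda$ and define $r$ by $2^{1/r}=\eps^{-1/4}\Lambda$. Then $r\sim4\log2/\Lambda$, $\nu\asymp\Lambda\sqrt\eps$, and $(8\nu)^{r/2}\to\frac12$. The first term in \eqref{eq:gauss} is $O(\sqrt\eps)$. The right-hand side is therefore $\frac12(8\nu)^{r/2}(1+O(\nu))$, and its power of order $1/r$ is
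\[
(1+o(1))\,2^{-1/r}\sqrt{8\nu}=O\big(\sqrt{\eps/\Lambda}\big)=o(h(\rho)).
\]
Thus $1/r(\rho)\le\frac14\log_2(1/\eps)+\log_2\Lambda$ for small $\eps$, which is one half of Theorem \ref{thm:low}.

\begin{proof}[Proof of Proposition \ref{prop:three}]
Keep $f$ and $K=\Lambda$. Let $g(y)$ record whether $n^{-1/2}\sum_iy_i$ lies below, in, or above $[-\theta,\theta]$. For fixed $0<r<1$, the same estimates give
\[
\lim_{n\to\infty}\E h(M)^r\le\theta+\big(2e^{-\Lambda^2/2}\big)^{r/2}=O(\Lambda\sqrt\eps)=o(h(\rho)^r).
\]
The assertion about $Y$ follows from the concavity of $h^r$.
\end{proof}

\section{Proof of Theorem \ref{thm:balanced}}\label{sec:balanced}

Here $a=\frac12$ and $b=1/(1+z^2)$. Define
\[
\alpha=\frac{1-\bar w^2}{1-\rho^2},\qquad
\gamma=1+\frac{\rho^2z^2-\bar w^2z^{-2}}{1-\rho^2}.
\]
The case $N=1$ of Proposition \ref{prop:cheb} reads
\begin{equation}\label{eq:N1}
\bar w\le\tfrac12\rho(1+z),
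\end{equation}
and in particular $\gamma\ge1$. By \eqref{eq:values}, the ratio $h(M)^2/(1-\rho^2)$ equals $\alpha$ with probability $b$, and $(1-z^{-2})+z^{-2}\gamma$ with probability $\bar b=z^2b$. Concavity of the fifth root gives
\[
\E\Big(\frac{h(M)^2}{1-\rho^2}\Big)^{1/5}\ge1+b\,\big(\alpha^{1/5}+\gamma^{1/5}-2\big).
\]
It therefore suffices to prove
\begin{equation}\label{eq:target}
\alpha^{1/5}+\gamma^{1/5}\ge2 .
\end{equation}
We may assume $\alpha\le1$. The next lemma removes $\rho$ from the problem.

\begin{lemma}\label{lem:lines}
If $\alpha\le1$, then $\gamma\ge\ell_N(\alpha)$ for all $N\ge1$, where
\[
\ell_1(\alpha)=\tfrac13(11-8\alpha),\qquad \ell_N(\alpha)=\tfrac95(2N-W_N\alpha)\quad(N\ge2).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:N1},
\begin{align*}
(1-\rho^2)(3\gamma+8\alpha-11)&=\rho^2(3z^2+8)-\bar w^2(3z^{-2}+8)\\
&\ge\frac{\rho^2}{4z^2}(z-1)\big(z(2z-3)^2+3\big)\ge0 .
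\end{align*}
This is the case $N=1$.

Since $\alpha\le1$, we have $\bar w\ge\rho$, and so $\alpha=\omega(1+\bar w)/(1+\rho)\ge\omega$. By Proposition \ref{prop:cheb} it remains to show $\gamma\ge\frac95\xi$. Using $\bar w\le1$,
\[
(1-\rho^2)\big(\gamma-\tfrac95\xi\big)\ge(z^2-1)(\rho^2+z^{-2})-\tfrac95\rho(1+\rho)(z-1)=(z-1)Q(\rho),
\]
where $Q(\rho)=(z-\frac45)\rho^2-\frac95\rho+(z+1)z^{-2}$. If $z\ge\frac{17}{10}$, the discriminant $(80-20z-19z^2)/(25z^2)$ of $Q$ is negative, so $Q>0$. If $z\le\frac{17}{10}$, then $Q$ decreases on $[0,1]$, and
\[
z^2Q(1)=\big(z-\tfrac32\big)^2\big(z+\tfrac25\big)+\tfrac1{20}(2-z)>0.\qedhere
\]
\end{proof}

Let $x_0=1$, and let $x_1>\dots>x_9=0$ be as in Table \ref{tab:knots}. Together with $\ell_1(1)=1$, the table shows for $1\le N\le9$ that
\[
\alpha^{1/5}+\ell_N(\alpha)^{1/5}\ge2
\]
at both endpoints of the interval $[x_N^5,x_{N-1}^5]$. On this interval $\ell_N$ is positive and the left-hand side is concave, so the inequality holds throughout. The nine intervals cover $[0,1]$. Lemma \ref{lem:lines} now gives \eqref{eq:target}, and the theorem follows.

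\begin{table}[ht]
\centering
\begin{tabular}{rrlrr}
\hline
$N$ & $W_N$ & $x_N$ & Lower bound & Upper bound\\
\hline
1 & 2 & 0.78 & 2.89 & 2.71\\
2 & 8 & 0.6 & 6.08 & 5.38\\
3 & 32 & 0.46 & 9.61 & 8.67\\
4 & 128 & 0.35 & 13.15 & 12.23\\
5 & 512 & 0.244 & 17.20 & 16.70\\
6 & 2816 & 0.165 & 20.98 & 20.81\\
7 & 18944 & 0.116 & 24.46 & 23.74\\
8 & 114688 & 0.08 & 28.12 & 26.10\\
9 & 647168 & 0 & 32.40 & 32.00\\
\hline
\end{tabular}\medskip
\caption{Column 4 is a lower bound for both $\ell_N(x_N^5)$ and $\ell_{N+1}(x_N^5)$. Column 5 is an upper bound for $(2-x_N)^5$.}
\label{tab:knots}
\end{table}

\section{Proof of Theorem \ref{thm:low}}\label{sec:low}

Let $\eps=1-\rho$ and $\Lambda=\log(1/\eps)$, and now define $r$ by $2^{1/r}=\eps^{-1/4}/\Lambda$. In view of \S\ref{sec:examples}, it remains to prove \eqref{eq:main} with this exponent for small $\eps$. Suppose that there is a sequence of normalized counterexamples with $\eps\to0$. Since $1-h(m)\ge m^2/2$, they satisfy
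\begin{equation}\label{eq:counter}
\|h(M)\|_0\le\|h(M)\|_r<h(\rho)-\tfrac12m^2 .
\end{equation}

\subsection{The error probabilities}
By \eqref{eq:counter} we have $m=O(\eps^{1/4})$, and so $(1+m)^{1/r}\to1$. Let $M_+\ge m$ be the value of $M$ on the event $g(Y)=1$. This event has probability $\bar b\ge a=\frac12(1+m)$, whence
\[
h(M_+)\le\bar b^{\,-1/r}h(\rho)=O(\eps^{1/4}/\Lambda).
\]
Writing $\delta=\sqrt\eps/\Lambda^2$, we conclude that
\[
\phi(\rho)+(1-a-b)=\Prob\big(f(X)=-1,\ g(Y)=1\big)=\tfrac12\bar b\,(1-M_+)=O(\delta).
\]
Both summands on the left are nonnegative, and $\phi(\rho)$ is the other error probability. Therefore $a,b\to\frac12$, $z\to1$, $w\to0$, and $\langle f,T_\rho g\rangle=1-O(\delta)$.

Since $0\le T_\rho\le I$ as an operator, we have $\langle f,T_\rho f\rangle\ge\langle f,T_\rho g\rangle^2\to1$ and
\[
\mu_++\mu_-=1-\tfrac14\|f+g\|_2^2\le1-\langle f,T_\rho g\rangle=O(\delta).
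\]
Thus the last term in Proposition \ref{prop:iso} is $o(\sqrt\eps)$, and we obtain $\phi(\rho)\ge(1-o(1))\eps/4$. In other words,
\begin{equation}\label{eq:omega}
\liminf\omega\ge1 .
\end{equation}

\subsection{The geometric mean}
By \eqref{eq:values}, $\|h(M)\|_0=h(m)h(\rho)e^{\Psi/2}$, where
\[
\Psi=b\log\Big(\omega\,\frac{1+\bar wa/\bar a}{1+\rho}\Big)
+\bar b\log\Big(\Big(\omega+\frac{\bar w(z+1)}{\rho z^2}\,\xi\Big)\frac{1+\bar wb/\bar b}{1+\rho}\Big).
\]
Along our sequence, $\Psi=b\log\omega+\bar b\log(\omega+2\xi)+o(1)$, while \eqref{eq:counter} gives $\limsup\Psi\le0$. With \eqref{eq:omega} and $\xi\ge0$, this forces $\omega\to1$ and $\xi\to0$.

By \eqref{eq:coord}, the quantities $a,b,w,z$, and hence also $\Psi$, are smooth functions of $(\eps,m,\xi,\omega)$ near $(0,0,0,1)$. For $\eps=m=0$ we have $\Psi=\frac12\log(\omega(\omega+2\xi))$. Write $\omega=1-\frac12\xi+\zeta$, where $\zeta\ge0$ by Proposition \ref{prop:cheb} with $N=1$. In the variables $(\eps,m,\xi,\zeta)$, the derivatives $\partial_\xi\Psi$ and $\partial_\zeta\Psi$ at the origin are $\frac12$ and $1$. Both are thus positive near the origin, and eventually
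\[
\Psi\ge\Psi\big|_{\xi=\zeta=0}=\bar a\log\frac{1+\rho a/\bar a}{1+\rho}+a\log\frac{1+\rho\bar a/a}{1+\rho}.
\]
The right-hand side is smooth, even in $m$, and zero at $m=0$. Hence it is $O(m^2)$ uniformly in $\rho$, and $\|h(M)\|_0\ge h(\rho)(1-Cm^2)$ with an absolute constant $C$. This contradicts \eqref{eq:counter} as soon as $Ch(\rho)\le\frac12$, and Theorem \ref{thm:low} is proved.

\section{Proof of Theorem \ref{thm:main}}\label{sec:reduction}

By Theorem \ref{thm:low} there is $\rho_0<1$ such that \eqref{eq:main} holds with $r=\frac12$ for $\rho\ge\rho_0$. Throughout this section we assume $0<\rho\le\rho_0$. The first lemma turns any slack at $r=1$ into a smaller exponent.

\begin{lemma}\label{lem:compare}
For $0<r\le1$ we have $H_r\le\frac{2-r}rH_1$.
\end{lemma}

\begin{proof}
Let $Z=h(M)/h(m)$, so that $\E Z^2\le1$. Convexity of $x^{r-1}$ gives $Z^r\ge(2-r)Z-(1-r)Z^2$. Thus $1-\E Z^r\le(2-r)(1-\E Z)$. It remains to apply $1-x^{1/r}\le(1-x)/r$ with $x=\E Z^r$.
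\end{proof}

We need a bound for $L(f)=\sum_i\hat f(\{i\})^2$, which also appears in \cite{OAI26}:
\begin{equation}\label{eq:level1}
L(f)\le\Omega(m):=(1-|m|)\min\big\{1,\sqrt{3(1-|m|)}\big\}.
\end{equation}
To see this, let $E$ be a level set of $f$ of measure $p=\frac12(1-|m|)$. For a suitable linear form $\lambda$ with $\E\lambda^2=1$ we have $\sqrt{L(f)}=2\E[\one_E\lambda]\le2\E[\one_E\lambda_+]$. By symmetry and $\E\lambda^4\le3$, we have $\E\lambda_+^2=\frac12$ and $\E\lambda_+^4\le\frac32$. H\"older's inequality then gives \eqref{eq:level1}. Note also that
\begin{equation}\label{eq:Omega}
\Omega(x)<h(x)^3\qquad\text{for }0<|x|<1,
\end{equation}
because $(1-x)(1+x)^3>1$ on $(0,\frac23]$ and $(1+x)^3>3$ on $[\frac23,1)$.

\begin{lemma}\label{lem:near}
There is $\eta>0$ such that $H_{1/2}\le1-h(\rho)$ whenever $|m|+|t|\le\eta$.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality and \eqref{eq:level1},
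\[
\kappa^2\le\frac{\Var T_\rho f}{h(m)^2}\le\rho^2\Big(\frac{1-\rho^2}{1+|m|}+\rho^2\Big)\le\rho^2\Big(1-\frac{1-\rho_0^2}2|m|\Big).
\]
The same holds with $t$ in place of $m$. Consequently $\kappa\le\rho$ and
\begin{equation}\label{eq:linear}
h(\kappa)-h(\rho)\ge\tfrac12(\rho^2-\kappa^2)\ge\tfrac18(1-\rho_0^2)\rho^2(|m|+|t|).
\end{equation}
By \eqref{eq:M}, $H_{1/2}$ is a smooth function of $(\kappa,m,t)$ in a neighborhood of $[0,\rho_0]\times\{(0,0)\}$. This function and its $\kappa$-derivative vanish at $\kappa=0$, so $H_{1/2}/\kappa^2$ is smooth as well. Moreover, $H_{1/2}$ is invariant under $(m,t)\mapsto(-m,-t)$, and it equals $1-h(\kappa)$ at $m=t=0$. Taylor's formula yields
\[
H_{1/2}\le1-h(\kappa)+C\kappa^2(m^2+t^2)
\]
for small $m,t$, with $C$ depending only on $\rho_0$. If $\eta$ is small, the last term is absorbed by \eqref{eq:linear}.
\end{proof}

For the remaining means we quote the following from \cite[Proposition 2.1 and \S4]{DFR26}. Let $D$ be the binary Kullback--Leibler divergence. For $(s,c,d)\in(0,1)^3$ with $c\ne d$ put
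\[
R(s,c,d)=\Big(\frac{D(s\bar c+\bar sd\mid s\bar d+\bar sc)}{sD(c\mid d)+\bar sD(d\mid c)}\Big)^{1/2},
\]
and extend $R$ to $[0,1]^3$ by taking upper limits, so that it is upper semicontinuous. Regard $H_1$ as a continuous function on $[0,1]^3$ of
\begin{gather*}
s=\Prob(g(Y)=1),\\
c=\Prob(f(X)=1\mid g(Y)=-1),\qquad d=\Prob(f(X)=-1\mid g(Y)=1).
\end{gather*}
The three-point inequality states that $H_1+R\le1$ on $[0,1]^3$, with equality only if $s\in\{0,1\}$, or $c+d=1$, or $s=\frac12$ and $c=d$. Furthermore, $R\ge h(\rho)$ for every triple that arises from nonconstant $f,g$ at correlation $\rho$.

\begin{lemma}\label{lem:far}
For every $\eta>0$ there is $\vartheta<1$ such that $H_1\le\vartheta\,(1-h(\rho))$ whenever $|m|+|t|\ge\eta$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence with $|m|+|t|\ge\eta$ and
\begin{equation}\label{eq:ratio}
\liminf\frac{H_1}{1-h(\rho)}\ge1 .
\end{equation}
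We may assume that $\rho,m,t,s,c,d$ converge, and we mark their limits with a star.

Suppose first that $\rho_*>0$. Then $\liminf(H_1+R)\ge1$, so by semicontinuity $(s_*,c_*,d_*)$ is an equality case of the three-point inequality. In the first two equality cases $H_1\to0$, contrary to \eqref{eq:ratio}. In the third, $m_*=t_*=0$, which is also excluded.

Hence $\rho_*=0$. Since $1-h(\rho)\ge\rho^2/2$, it suffices to show that $\limsup2H_1/\rho^2<1$.

If $|m_*|=1$, we use Borell's reverse hypercontractive inequality \cite{Bor82} in the form $\|T_\rho u\|_0\ge\|u\|_{1-\rho^2}$ for $u\ge0$. Applied to $\one_A$ and $1-\one_A$, and combined with Jensen's inequality, it gives
\[
\E h(M)\ge\|h(T_\rho f)\|_0\ge2(a\bar a)^{1/(2-2\rho^2)}=h(m)\Big(\frac{h(m)}2\Big)^{\rho^2/(1-\rho^2)}.
\]
Thus $H_1\le\frac{\rho^2}{1-\rho^2}\,h(m)\log\frac2{h(m)}=o(\rho^2)$.

Now let $|m_*|<1$. Separating the first Fourier level from the others,
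\begin{equation}\label{eq:kappa}
\frac\kappa\rho\le\frac{\sqrt{\Omega(m)\Omega(t)}}{h(m)h(t)}+\rho .
\end{equation}
Along the sequence, $h(x)\ge h(m)+h'(m)(x-m)-C(x-m)^2$ on $[-1,1]$ with a fixed $C$, so $H_1\le C\kappa^2$ by \eqref{eq:M}. If $|t_*|=1$, then \eqref{eq:kappa} and \eqref{eq:Omega} give $H_1=o(\rho^2)$. If $|t_*|<1$, then $M-m\to0$ uniformly, and Taylor's formula gives $H_1=(1+o(1))\kappa^2/(2h(m))$. Therefore
\[
\limsup\frac{2H_1}{\rho^2}\le\frac{\Omega(m_*)}{h(m_*)^3}\cdot\frac{\Omega(t_*)}{h(t_*)^2}<1,
\]
by \eqref{eq:Omega} and $(m_*,t_*)\ne(0,0)$.
\end{proof}

Take $\eta$ from Lemma \ref{lem:near} and then $\vartheta$ from Lemma \ref{lem:far}. Choose $r_0\in[\frac12,1)$ with $(2-r_0)\vartheta\le r_0$. If $|m|+|t|\le\eta$, then $H_{r_0}\le H_{1/2}\le1-h(\rho)$. Otherwise Lemmas \ref{lem:compare} and \ref{lem:far} give the same bound for $H_{r_0}$. This proves Theorem \ref{thm:main}.

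\end{document}
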